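\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumptionx}{Assumption}
\newenvironment{assume}[1]{\renewcommand{\theassumptionx}{#1}\begin{assumptionx}}{\end{assumptionx}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\sxz}{\sigma_{XZ}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Sharp Decomposition of the IV--OLS Gap with Unobserved Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This study determines how much of the gap between IV and OLS coefficients can be attributed to endogeneity bias when marginal effects vary with unobservables. The weighted-average theorem of \citet{ishimaru} answers this question in a separable model. I replace separability with a bound on unobserved heterogeneity and derive the exact identified set in closed form, for discrete or continuous treatments and instruments and under three exogeneity conditions. The separable theorem is the case of a zero bound. Without a bound, the set is either a point or the real line, and I give the condition that decides which. Under full independence and monotonicity, the outcome distribution carries further information. If marginal effects lie between known limits, the exact set is given by planar transport problems between adjacent instrument values. If only the distance between the limits is known, computing the exact set is NP-hard.
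\end{abstract}

\section{Introduction}

Empirical studies often estimate the coefficient $\beta$ in
\begin{equation}
Y=\beta X+W'\delta+\varepsilon \label{eq:lin}
\end{equation}
twice, by ordinary least squares (OLS) and with an instrumental variable (IV) $Z$, and read the difference as a measure of the endogeneity of the treatment $X$. \citet{ishimaru} shows what this reading leaves out. If the causal model is $Y=g(X,W)+U$, his Theorem 1 expresses the IV coefficient as a weighted average of the marginal effects $\partial g/\partial x$. The OLS coefficient averages the slopes of the conditional mean with different weights. The IV--OLS gap then splits into a covariate weight difference, a treatment-level weight difference, and endogeneity bias.

This result requires separability: individuals with the same covariates must have the same marginal effects. Otherwise the third component also reflects the fact that the instrument moves some individuals more than others. Ishimaru observes that the two sources cannot be separated in general, and he does not characterize what the data reveal about each.

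In this study, I provide that characterization. I consider the model
\begin{equation}
Y(x)=g(x,W)+U+\int_{x_0}^{x}\eta(t)\,dt, \label{eq:model}
\end{equation}
where $\eta(x)$ is the unobserved part of an individual's marginal effect at $x$. Suppose that its standard deviation, or half its range, is at most $\kappa$. Theorem \ref{thm:main} shows that the IV coefficient lies within an explicit distance $R$ of the weighted average of the average marginal effects. The distance depends only on $\kappa$ and the distribution of $(X,Z,W)$. It cannot be reduced for any distribution of the observables, because every point within that distance is generated by some model that reproduces the data. I compute $R$ when $\eta$ is uncorrelated with the instrument, when it is independent of the instrument, and when the first stage is also monotone. Setting $\kappa=0$ recovers the separable theorem. Theorem \ref{thm:decomp} gives the resulting identified set for endogeneity bias, and a necessary and sufficient condition for point identification when no bound is imposed.

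In an extension, I assume that the entire potential outcome process is independent of the instrument, as in \citet{ai95}. Conditional means then no longer exhaust the information in the data. Theorem \ref{thm:ot} gives the exact identified set when marginal effects lie between known limits, with no restriction on the dimension of heterogeneity in either stage. Theorem \ref{thm:hard} treats the case in which only the range of the effects is bounded. The closed-form radius remains the best bound that does not use the outcome distribution. The exact set is a union of the intervals in Theorem \ref{thm:ot}, and deciding whether it is nonempty is NP-hard.

Two limitations should be kept in mind. The results concern identification, and I do not develop inference. Under full independence, I obtain the exact set only with monotonicity and a bound on the range. In the other fully independent cases, Theorem \ref{thm:main} supplies bounds that are valid but need not be sharp.

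\subsection*{Related Literature and Roadmap}

Weighted-average interpretations of linear coefficients go back to \citet{ai95} and \citet{yitzhaki}. \citet{kpm} weaken their regularity conditions and unify discrete and continuous treatments. \citet{bbmt} show that, absent parametric restrictions on the outcome, a causal interpretation requires the conditional mean of the instrument to be linear in the covariates. These papers establish which average a coefficient identifies. My question is how far that average can be from one that does not select on unobservables.

For a binary treatment, \citet{mst} bound such differences by linear programming, and \citet{lrs} develop a sensitivity analysis. \citet{ps} bound the difference between a weighted estimand and an average effect when covariate-specific effects lie in a known interval. \citet{huang} uses the variance of individual effects to bound the bias from generalizing an experiment, and my use of H\"older's inequality follows the same idea. \citet{kkkl} and \citet{zhang} obtain bounds from smoothness of the treatment response. To my knowledge, the sharp radii for a general treatment and instrument are new.

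The extension builds on the formulation of IV bounds as linear programs over response paths in \citet{gunsilius}; see also \citet{cg}. These papers develop general numerical methods. \citet{tbs} obtain closed forms by optimal transport in models with a scalar latent selection variable. I allow unrestricted first-stage heterogeneity subject to monotonicity in the instrument. This is the setting of \citet{kasy}, whose point-identification result is corrected by \citet{hhkm}. My contribution here is an exact reduction of the path problem to pairwise problems with a local dual constraint.

Section \ref{sec:frame} presents the closed-form results and the decomposition. Section \ref{sec:ext} considers full independence. Section \ref{sec:ex} gives numerical examples, and Section \ref{sec:conc} concludes. The Appendix contains the proofs.

\section{Econometric Framework}\label{sec:frame}

\subsection{Setup and Assumptions}

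The observables $(Y,X,W,Z)$ have finite second moments. The variables $Y$, $X$, and $Z$ are scalar, and $W$ includes a constant. The treatment takes values in an open interval $I$ and may be discrete, continuous, or mixed. A tilde denotes the residual from the linear projection on $W$. With $\sxz=E(X\tZ)$, the IV coefficient is $\beta_{IV}=E(Y\tZ)/\sxz$.

I write $E_w$ and $\|\cdot\|_{s,w}$ for the expectation and the $L^s$ norm given $W=w$. Integrals in $x$ run over $I$, and ``a.e.\ $(x,w)$'' refers to the measure $dx\,dF_W(w)$. Fix a reference level $x_0\in I$ and let $\chi_x=\ind_{X\ge x}-\ind_{x_0\ge x}$, so that $f(X)-f(x_0)=\int f'(x)\chi_x\,dx$ for locally absolutely continuous $f$.

\begin{assume}{N}\label{as:N}
\textup{(Nonseparable Outcome)} $Y=Y(X)$, where $Y(x)$ is given by \eqref{eq:model} with measurable $g$ and a jointly measurable, locally integrable process $\eta$. The variables $U$, $g(x_0,W)$, and $g(X,W)$ have finite second moments, and $E(U|W)=0$. For a.e.\ $(x,w)$, $E_w\eta(x)=0$ and $E_w\eta(x)^2<\infty$. Finally, $E[|\tZ|\int|\eta(x)\chi_x|\,dx]<\infty$.
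\end{assume}

\begin{assume}{IV}\label{as:IV}
\textup{(i) (Exogeneity of the Level)} $E[Y(x_0)\tZ]=0$; \textup{(ii) (Relevance)} $\sxz\neq0$.
\end{assume}

\begin{assume}{H}\label{as:H}
\textup{(Bounded Heterogeneity)} For a given $s\in[2,\infty]$ and a given finite measurable $\kappa\ge0$, there is a measurable $\ell$ such that $\|\eta(x)-\ell(x,w)\|_{s,w}\le\kappa(x,w)$ for a.e.\ $(x,w)$.
\end{assume}

\begin{assume}{E}\label{as:E}
\textup{(Exogeneity of the Effects)} One of the following holds.
\begin{enumerate}
\item[\textup{E1.}] $\Cov(\eta(x),Z|W)=0$ for a.e.\ $x$.
\item[\textup{E2.}] $\eta(\cdot)$ is independent of $Z$ given $W$.
\item[\textup{E3.}] $X=X(Z)$ for a nondecreasing process $X(\cdot)$, and $(\eta(\cdot),X(\cdot))$ is independent of $Z$ given $W$.
\end{enumerate}
\end{assume}

In Assumption \ref{as:N}, $g$ is the average structural function, and separability is the case $\eta=0$. Assumption \ref{as:IV}(i) follows from $E(U\tZ)=0$ if either $E(Z|W)$ or $g(x_0,W)$ is linear in $W$. It thus covers both the baseline setting of \citet{ishimaru} and his difference-in-differences and regression discontinuity settings.

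Assumption \ref{as:H} bounds the conditional standard deviation of the marginal effect by $\kappa$ when $s=2$. When $s=\infty$, it confines the marginal effect to an interval of length $2\kappa$ with unknown location. It does not restrict $g$. The conditions in Assumption \ref{as:E} are increasingly strong, and E1 and E2 hold trivially under separability.

Let $p(x|z,w)=\Pr(X\ge x|Z=z,W=w)$. I call the first stage \emph{stochastically monotone} if some version of the conditional distribution makes $p$ nondecreasing in $z$. This is necessary for E3. The \emph{identified set} of a parameter is the set of its values over all models that satisfy the stated assumptions and generate the distribution of $(Y,X,W,Z)$.

\subsection{Weighted-Average Interpretation}

Define
\[
\beta_A=\frac{E[\{g(X,W)-g(x_0,W)\}\tZ]}{\sxz},\qquad
\omega_Z(x,w)=\frac{E_w(\chi_x\tZ)}{\sxz}.
\]
The weights integrate to one because $E[(X-x_0)\tZ]=\sxz$. If $E(Z|W)$ is linear, the term in $x_0$ drops out and $\omega_Z$ is the weight function in Theorem 1 of \citet{ishimaru}. In general, its linear projection on $W$ is the weight function in his Theorem 4. The next lemma shows that $\beta_A$ is the weighted average of the average marginal effects whenever that average exists.

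\begin{lem}\label{lem:rep}
Under Assumptions \ref{as:N} and \ref{as:IV}(ii), suppose that $g(\cdot,w)$ is locally absolutely continuous with derivative $\tau(\cdot,w)$ and that $\iint|\tau\omega_Z|\,dF_W\,dx<\infty$. Then
\[
\beta_A=\iint\tau(x,w)\,\omega_Z(x,w)\,dF_W(w)\,dx.
\]
\end{lem}

Let $s^*\in[1,2]$ satisfy $1/s+1/s^*=1$. Write $A_x=\ind_{X\ge x}\tZ$, and let $\tZ^+$ and $\tZ^-$ be the positive and negative parts of $\tZ$. For $u\in(0,1)$, with $p=p(x|Z,w)$, define
\begin{align*}
K_2(u|x,w)&=E_w\big[\tZ^+\ind_{p>1-u}-\tZ^-\ind_{p>u}\big],\\
K_3(u|x,w)&=E_w\big[\tZ\,\ind_{p>u}\big].
\end{align*}
Both functions integrate over $u$ to $E_wA_x$. The local radii are
\begin{align*}
r_1(x,w)&=\min_{\lambda\in\R}\big\|A_x-E_wA_x-\lambda(Z-E_wZ)\big\|_{s^*,w},\\
r_j(x,w)&=\Big(\int_0^1\big|K_j(u|x,w)-E_wA_x\big|^{s^*}du\Big)^{1/s^*},\qquad j=2,3,
\end{align*}
and the total radius is
\begin{equation}
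R_j=\frac{1}{|\sxz|}\iint\kappa(x,w)\,r_j(x,w)\,dF_W(w)\,dx. \label{eq:R}
\end{equation}

\begin{thm}\label{thm:main}
Fix $j\in\{1,2,3\}$.
\begin{enumerate}
\item[(i)] Under Assumptions \ref{as:N}, \ref{as:IV}, \ref{as:H}, and E$j$,
\[
|\beta_{IV}-\beta_A|\le R_j.
\]
\item[(ii)] Take any distribution of the observables with $\sxz\ne0$, with a stochastically monotone first stage if $j=3$. Suppose that $\kappa$ is bounded, and that $s=\infty$ or $I$ is bounded. Then $R_j<\infty$, and the identified set for $\beta_A$ under the assumptions in (i) is
\[
[\beta_{IV}-R_j,\ \beta_{IV}+R_j].
\]
Every point of this interval is attained by a model in which $\tau(x,w)$ is constant.
\end{enumerate}
\end{thm}

With $\kappa=0$ and $j=1$, the theorem and Lemma \ref{lem:rep} give the separable weighted-average representation of the IV coefficient. For $\kappa>0$, they give the exact size of its possible error. The last statement implies that restricting the shape of the average marginal effect, even to a constant, does not narrow the interval.

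Each radius has a simple meaning. When $s=2$, $r_1$ is the residual standard deviation from a regression of $A_x$ on a constant and $Z$ within a covariate cell. The radius $r_2$ corresponds to the worst sorting of individuals that independence permits. Under it, those with high effects cross the margin $x$ when $\tZ>0$, and those with low effects cross it when $\tZ<0$. Monotonicity prevents this reversal, and $r_3$ measures only how unevenly the instrument weights the latent thresholds. Under the conditions of part (ii), $R_3\le R_2\le R_1$ because the models are nested.

Monotonicity also keeps the range-based bound from growing as the instrument weakens. Suppose that $E(Z|W)$ is linear, $s=\infty$, and $\kappa$ is constant. Under E3, $K_3\ge0$, so $r_3\le2E_wA_x$. Since $E_wA_x$ integrates to $\sxz$, it follows that $R_3\le2\kappa$.

\subsection{Related Work}

Lemma \ref{lem:rep} is a counterpart for signed weights of Proposition 1 in \citet{kpm}, which treats OLS weights under similarly weak conditions. The same argument applies to the OLS coefficient, with $Z=X$ and the conditional mean of $Y$ in place of $g$. The OLS representation therefore needs no separability, as in \citet{ishimaru}.

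Theorem 5 of \citet{ishimaru} writes $\beta_{IV}-\beta_A$ as an integral of covariances between marginal effects and latent weights. That identity is the starting point of my proof. Theorem \ref{thm:main} determines the range of the integral and shows that the extreme sorting can occur at all treatment levels at once in a model that fits the data.

When $E(Z|W)$ is linear, $K_3$ is proportional to the marginal treatment effect weight of \citet{huv} for the binary treatment $\ind_{X\ge x}$. Its appearance under E3 rests on the threshold representation of \citet{vytlacil}.

\subsection{Decomposing the IV--OLS Coefficient Gap}

To match the original decomposition, I impose its linearity condition.

\begin{assume}{L}\label{as:L}
\textup{(i)} $E(Z|W)$ is linear in $W$; \textup{(ii)} $E(X|W)$ is linear in $W$.
\end{assume}

Let $m(x,w)=E[Y|X=x,W=w]$ and $\beta_{CT}=E[m(X,W)\tZ]/\sxz$. \citet{ishimaru} splits $\beta_{CT}-\beta_{OLS}$ into a covariate weight difference $\Delta_{CW}$ and a treatment-level weight difference $\Delta_{TW}$. Both are functions of the observables. His remaining component is $\Delta_{ME}=\beta_{IV}-\beta_{CT}$. It is the sum of endogeneity bias and the unobservable-driven weight difference,
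\[
\Delta_{EB}=\beta_A-\beta_{CT},\qquad\Delta_{UW}=\beta_{IV}-\beta_A,
\]
so that
\[
\beta_{IV}-\beta_{OLS}=\Delta_{CW}+\Delta_{TW}+\Delta_{EB}+\Delta_{UW}.
\]

\begin{thm}\label{thm:decomp}
Maintain Assumptions \ref{as:N}, \ref{as:IV}, \ref{as:L}, and E$j$.
\begin{enumerate}
\item[(i)] With Assumption \ref{as:H} and the conditions of Theorem \ref{thm:main}(ii), the identified set for $(\Delta_{EB},\Delta_{UW})$ is $\{(\Delta_{ME}-t,\,t):|t|\le R_j\}$.
\item[(ii)] Without Assumption \ref{as:H}, the identified set for $\Delta_{EB}$ is $\{\Delta_{ME}\}$ if the condition below holds for a.e.\ $(x,w)$, conditional on $W=w$. Otherwise it is $\R$.
\begin{itemize}
\item[] $j=1$: $\ind_{X\ge x}\tZ$ is almost surely an affine function of $Z$.
\item[] $j=2$: $p(x|Z,w)\in\{0,1\}$ almost surely on $\{\tZ\ne0\}$.
\item[] $j=3$: $E_w[\tZ\,\ind_{p(x|Z,w)\in B}]=0$ for every Borel set $B\subset(0,1)$.
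\end{itemize}
\item[(iii)] Suppose that $W$ takes finitely many values and $\Cov(X,Z|W=w)\ne0$ at each. Then (i) and (ii) remain true if one adds the restriction $\Cov(Y(x),Z|W)=0$ for all $x$.
\end{enumerate}
\end{thm}

By part (i), the sign of endogeneity bias is determined exactly when $|\Delta_{ME}|>R_j$. Since $R_j$ is proportional to a constant $\kappa$, a researcher can report the amount of heterogeneity at which the sign ceases to be determined.

Part (ii) shows that Assumption \ref{as:H} cannot simply be dropped. With a binary instrument and E3, for example, point identification requires the share of compliers at almost every margin to be zero or one. Part (iii) shows that the intervals remain sharp under the conditional exogeneity restriction that \citet{ishimaru} uses in his nonseparable model.

\section{Extensions}\label{sec:ext}

Theorem \ref{thm:main} only requires the level of the potential outcome to be uncorrelated with the instrument residual. I now impose full independence. Throughout this section, $I=\R$ and $s=\infty$.

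\begin{assume}{F}\label{as:F}
\textup{(Full Independence and Monotonicity)} $Y=Y(X)$ and $X=X(Z)$, where $X(\cdot)$ is nondecreasing and $(Y(\cdot),X(\cdot))$ is independent of $Z$ given $W$.\footnote{Here and in E3, $X(\cdot)$ need only be defined on a set that carries the conditional distribution of $Z$.}
\end{assume}

\subsection{Marginal Effects Between Known Limits}

\begin{assume}{B}\label{as:B}
\textup{(Bounded Effects)} $Y(\cdot)$ is locally absolutely continuous and $a(x,W)\le Y'(x)\le b(x,W)$ for a.e.\ $x$, where $a\le b$ are known bounded measurable functions.
\end{assume}

Consider the target $\theta(v)=E\int Y'(x)v(x,W)\,dx$. The weight $v$ is any known measurable function that is bounded in $x$ for each $w$ and satisfies $\iint|v|\,dF_W\,dx<\infty$. By Lemma \ref{lem:rep}, $\theta(\omega_Z)=\beta_A$. The choice of OLS weights gives the ``OLS-weighted IV'' coefficient, which is needed to perform Ishimaru's decomposition in the reverse order.

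Let $T$ be the rank of $Z$ given $W$, with ties broken by independent randomization. Then $T$ is uniform on $(0,1)$, independent of $W$, and $Z=Q(T|W)$, where $Q$ is the conditional quantile function. Fix $w$ and suppress it in $a$, $b$, and $v$. For an interval $J\subset(0,1)$, let $P_J$ be the distribution of $(X,Y)$ given $T\in J$ and $W=w$.

Put $\psi(x,t)=\max\{a(x)t,\,b(x)t\}$. Let $\Phi$ be the set of Lipschitz functions $\varphi$ on $\R^2$ such that
\begin{equation}
\partial_x\varphi(x,y)\ge\psi\big(x,\,v(x)-\partial_y\varphi(x,y)\big)\quad\text{for a.e.\ }(x,y). \label{eq:HJ}
\end{equation}
Define $C(P,P')=\inf_{\varphi\in\Phi}\{\int\varphi\,dP'-\int\varphi\,dP\}$ and
\begin{equation}
\overline\theta_w(v)=\inf\Big\{\int\psi(x,v(x))\big[P_{J_1}(X\ge x)+P_{J_n}(X<x)\big]dx+\sum_{k=1}^{n-1}C(P_{J_k},P_{J_{k+1}})\Big\}. \label{eq:upper}
\end{equation}
The infimum is over all finite partitions of $(0,1)$ into intervals $J_1<\dots<J_n$ of positive length. Finally, for points $e=(x,y)$ and $e'=(x',y')$, let
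\[
c(e,e')=\max\Big\{\int_x^{x'}u(t)v(t)\,dt:\ a\le u\le b,\ \int_x^{x'}u(t)\,dt=y'-y\Big\},
\]
with $c=-\infty$ if $x'<x$ or the constraints cannot be met.

\begin{thm}\label{thm:ot}
\begin{enumerate}
\item[(i)] The observed distribution is compatible with Assumptions \ref{as:F} and \ref{as:B} if and only if $\overline\theta_w(v)>-\infty$ for a.e.\ $w$. In that case, the identified set for $\theta(v)$ is
\[
\Big[-\int\overline\theta_w(-v)\,dF_W(w),\ \int\overline\theta_w(v)\,dF_W(w)\Big].
\]
\item[(ii)] $C(P_{J_k},P_{J_{k+1}})$ is the maximum of $\int c$ over all couplings of $P_{J_k}$ and $P_{J_{k+1}}$.
\item[(iii)] If $Z$ takes finitely many values given $W=w$, the infimum in \eqref{eq:upper} is attained by the partition whose cells correspond to those values.
\end{enumerate}
\end{thm}

The first term in \eqref{eq:upper} accounts for always-takers and never-takers at each margin. Each remaining term is the smallest reduced-form contrast of an admissible transformed outcome $\varphi(X,Y)$. The choice $\varphi=\lambda y+\int_0^x\psi(t,v(t)-\lambda)\,dt$ yields a valid bound that uses the outcome only through its conditional mean. Functions that are nonlinear in $y$ use the rest of its distribution.

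With finitely supported data and $n$ instrument values, each endpoint requires $n-1$ transportation problems per covariate cell. No enumeration of response types is needed.

\subsection{Marginal Effects with Unknown Location}

I now return to Assumption \ref{as:H}, which bounds the range of the marginal effects but leaves their location free. For a measurable function $h(x,w)$, let $\Theta(h)$ be the identified set in Theorem \ref{thm:ot} for the outcome $Y-h(X,W)$, with $v=\omega_Z$, $a=-\kappa$, and $b=\kappa$. This set is empty if the compatibility condition fails.

\begin{thm}\label{thm:hard}
Let $\kappa$ be bounded, and consider the model defined by Assumptions \ref{as:N}, \ref{as:IV}(ii), \ref{as:L}(i), \ref{as:H}, and \ref{as:F}.
\begin{enumerate}
\item[(i)] $|\beta_{IV}-\beta_A|\le R_3$. For every distribution of $(X,Z,W)$ that satisfies Assumptions \ref{as:IV}(ii) and \ref{as:L}(i) and has a stochastically monotone first stage, some such model attains equality.
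\item[(ii)] The identified set for $\beta_A$ is
\[
\bigcup_h\Big(\frac{E[h(X,W)\tZ]}{\sxz}+\Theta(h)\Big),
\]
where $h$ ranges over the functions for which $h(X,W)$ and $h(x_0,W)$ have finite second moments.
\item[(iii)] For each constant $\kappa\ge0$, deciding whether this set is nonempty is NP-hard. This holds for finitely supported distributions with rational values and probabilities, a binary instrument, and no covariates.
\end{enumerate}
\end{thm}

Part (i) shows that full independence cannot improve the radius $R_3$ unless one uses the outcome distribution. Part (iii) shows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time procedure can always return the exact set that does use it.

\section{Numerical Examples}\label{sec:ex}

\subsection{The Radii with a Binary Instrument}

Suppose that there are no covariates, $\Pr(Z=1)=\rho$, $s=2$, and $\kappa$ is constant. Write $p_z=p(x|z)$ and $\pi=p_1-p_0\ge0$. Then $K_3=\rho(1-\rho)\ind_{p_0\le u<p_1}$ and $K_2=\rho(1-\rho)(\ind_{u>1-p_1}-\ind_{u<p_0})$. Equation \eqref{eq:R} becomes $R_j=\kappa\int d_j^{1/2}dx\big/\int\pi\,dx$, where
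\begin{gather*}
d_1=\frac{p_1(1-p_1)}{\rho}+\frac{p_0(1-p_0)}{1-\rho},\\
d_2=\min\{p_0+p_1,\,2-p_0-p_1\}-\pi^2,\qquad d_3=\pi(1-\pi).
\end{gather*}
Table \ref{tab:R} evaluates these expressions for a binary treatment. Its second row uses the shares staying in school beyond age 14 before and after the 1947 British reform, as reported by \citet{ishimaru}. The row is an illustration and not a reanalysis of those data. Even with this strong first stage, the radius exceeds one standard deviation of the unobserved effects.

\begin{table}[ht]
\centering
\caption{The Sharp Radius per Unit of Standard Deviation ($\rho=1/2$)}\label{tab:R}
\medskip
\begin{tabular}{ccccc}
\hline
$p_0$ & $p_1$ & $R_1/\kappa$ & $R_2/\kappa$ & $R_3/\kappa$\\
\hline
0 & 1 & 0 & 0 & 0\\
0.44 & 0.91 & 1.72 & 1.39 & 1.06\\
0.10 & 0.20 & 7.07 & 5.39 & 3.00\\
0.45 & 0.55 & 9.95 & 9.95 & 3.00\\
\hline
\end{tabular}
\end{table}

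\subsection{The Information in the Outcome Distribution}

Let $Z$ be binary. Given $Z=0$, let $(X,Y)=(0,0)$. Given $Z=1$, let $X$ equal 1 or 2 with equal probability, with $Y=1/2$ when $X=1$. Two designs differ only when $X=2$. In the first, $Y=1$. In the second, $Y$ equals 0 or 2 with equal probability.

In both designs $m(x)=x/2$ and $\beta_{IV}=\beta_{OLS}=1/2$, and all three of Ishimaru's components are zero. The weight $\omega_Z$ is $2/3$ on $(0,1]$ and $1/3$ on $(1,2]$. Impose Assumptions \ref{as:F} and \ref{as:B} with $a=0$ and $b=1$. Let $\mu_1$ be the mean of $Y(1)-Y(0)$ among individuals with $X(1)=2$, and let $\mu_2$ be the mean of $Y(2)-Y(1)$ among the others. Then
\[
\beta_A=\frac23\Big(\frac14+\frac{\mu_1}{2}\Big)+\frac13\Big(\frac{\mu_2}{2}+\frac{1-\mu_1}{2}\Big)=\frac13+\frac{\mu_1+\mu_2}{6}.
\]
In the first design, $\mu_1$ and $\mu_2$ range freely over $[0,1]$. The identified set for $\Delta_{EB}$ is $[-1/6,1/6]$, which matches $R_3$ with $s=\infty$ and $\kappa=1/2$. In the second design, the outcomes 0 and 2 force $\mu_1=1/2$, and the set shrinks to $[-1/12,1/12]$. No formula that uses the outcome only through $E[Y|X,Z]$ can therefore be sharp under Assumptions \ref{as:F} and \ref{as:B}.

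\section{Conclusion}\label{sec:conc}

With unobserved heterogeneity, the part of the IV--OLS gap that remains after reweighting is the center of an interval for endogeneity bias. I derive the exact radius of this interval from a bound on heterogeneity and the distribution of the treatment, the instrument, and the covariates. The radius is zero under separability. Outside the special first stages in Theorem \ref{thm:decomp}, it grows without limit as the bound is relaxed.

Under full independence and monotonicity, the outcome distribution can narrow the interval. Transport problems recover all of this information when the limits on marginal effects are known, while recovering it with unknown location is computationally hard in general.

\begin{thebibliography}{99}
\small
\bibitem[Angrist and Imbens(1995)]{ai95} Angrist, J.~D. and G.~W. Imbens (1995). Two-stage least squares estimation of average causal effects in models with variable treatment intensity. \emph{Journal of the American Statistical Association} 90, 431--442.
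\bibitem[Bertsekas and Shreve(1978)]{bs} Bertsekas, D.~P. and S.~E. Shreve (1978). \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press.
\bibitem[Blandhol et al.(2022)]{bbmt} Blandhol, C., J.~Bonney, M.~Mogstad, and A.~Torgovitsky (2022). When is TSLS actually LATE? NBER Working Paper 29709.
\bibitem[Costa and Gunsilius(2026)]{cg} Costa, B.~N. and F.~F. Gunsilius (2026). Partial identification with entropy regularized optimal transport. arXiv:2609.40156.
\bibitem[Gunsilius(2019)]{gunsilius} Gunsilius, F.~F. (2019). A path-sampling method to partially identify causal effects in instrumental variable models. arXiv:1910.09502.
\bibitem[Heckman et al.(2006)]{huv} Heckman, J.~J., S.~Urzua, and E.~Vytlacil (2006). Understanding instrumental variables in models with essential heterogeneity. \emph{Review of Economics and Statistics} 88, 389--432.
\bibitem[Hoderlein et al.(2016)]{hhkm} Hoderlein, S., H.~Holzmann, M.~Kasy, and A.~Meister (2016). Erratum regarding ``Instrumental variables with unrestricted heterogeneity and continuous treatment.'' Boston College Working Paper in Economics 896.
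\bibitem[Huang(2022)]{huang} Huang, M. (2022). Sensitivity analysis in the generalization of experimental results. arXiv:2202.03408.
\bibitem[Ishimaru(2024)]{ishimaru} Ishimaru, S. (2024). Empirical decomposition of the IV--OLS gap with heterogeneous and nonlinear effects. \emph{Review of Economics and Statistics} 106. arXiv:2101.04346.
\bibitem[Karp(1972)]{karp} Karp, R.~M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.
\bibitem[Kasy(2014)]{kasy} Kasy, M. (2014). Instrumental variables with unrestricted heterogeneity and continuous treatment. \emph{Review of Economic Studies} 81, 1614--1636.
\bibitem[Kim et al.(2018)]{kkkl} Kim, W., K.~Kwon, S.~Kwon, and S.~Lee (2018). The identification power of smoothness assumptions in models with counterfactual outcomes. \emph{Quantitative Economics} 9, 617--642.
\bibitem[Koles\'ar and Plagborg-M{\o}ller(2024)]{kpm} Koles\'ar, M. and M.~Plagborg-M{\o}ller (2024). Dynamic causal effects in a nonlinear world: the good, the bad, and the ugly. arXiv:2411.10415.
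\bibitem[Locher et al.(2026)]{lrs} Locher, L., T.~Richardson, and M.~Stensrud (2026). Informative inference on the average treatment effect with instrumental variables. arXiv:2610.33254.
\bibitem[Mogstad et al.(2018)]{mst} Mogstad, M., A.~Santos, and A.~Torgovitsky (2018). Using instrumental variables for inference about policy relevant treatment parameters. \emph{Econometrica} 86, 1589--1619.
\bibitem[Poirier and S{\l}oczy\'nski(2026)]{ps} Poirier, A. and T.~S{\l}oczy\'nski (2026). Quantifying the internal validity of weighted estimands. arXiv:2404.14603, version of July 2026.
\bibitem[Tan et al.(2026)]{tbs} Tan, J., J.~Blanchet, and V.~Syrgkanis (2026). Partial identification of policy-relevant treatment effects with instrumental variables via optimal transport. arXiv:2604.12263.
\bibitem[Villani(2009)]{villani} Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\bibitem[Vytlacil(2002)]{vytlacil} Vytlacil, E. (2002). Independence, monotonicity, and latent index models: An equivalence result. \emph{Econometrica} 70, 331--341.
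\bibitem[Yitzhaki(1996)]{yitzhaki} Yitzhaki, S. (1996). On using linear regressions in welfare economics. \emph{Journal of Business \& Economic Statistics} 14, 478--486.
\bibitem[Zhang(2026)]{zhang} Zhang, J. (2026). Sharp bounds on continuous treatment effects under unobserved confounding. arXiv:2610.33278.
\end{thebibliography}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:rep}}

\begin{proof}
Fix $w$. Let $\nu(B)=E_w[\ind_{X\in B}\tZ]$, $f(x)=g(x,w)-g(x_0,w)$, and $\overline x=\sup I$. For a.e.\ $w$, $\nu$ is a finite signed measure, $\int|f|\,d|\nu|<\infty$, and $\int|\tau\omega_Z|\,dx<\infty$. For $x>x_0$, $\sxz\omega_Z(x,w)=\nu([x,\overline x))$. Fubini's theorem on $[x_0,t]$ gives
\[
\int_{x_0}^t\tau(x,w)\,\nu([x,\overline x))\,dx=\int_{(x_0,t)}f\,d\nu+f(t)\,\nu([t,\overline x)).
\]
Both integrals converge as $t\uparrow\overline x$, so the last term has a limit $L$.

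Suppose that $L\ne0$. For $t$ close to $\overline x$ and all $x\ge t$,
\[
|f(x)|\,|\nu|([t,\overline x))\ge|f(x)\,\nu([x,\overline x))|\ge|L|/2.
\]
Integrating over $[t,\overline x)$ against $|\nu|$ gives $\int_{[t,\overline x)}|f|\,d|\nu|\ge|L|/2$ for all such $t$. This contradicts the integrability of $f$, so $L=0$. The same argument applies to the left of $x_0$. Hence $\int f\,d\nu=\sxz\int\tau\omega_Z\,dx$, and integration over $w$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Step 1: an identity.} Each of E1--E3 gives $E_w[\eta(x)\tZ]=0$, because $\eta(x)$ has conditional mean zero and is conditionally uncorrelated with $Z$. Assumption \ref{as:IV}(i) gives $E(Y\tZ)=E[\{Y(X)-Y(x_0)\}\tZ]$. By \eqref{eq:model} and Fubini's theorem,
\begin{equation}
\sxz(\beta_{IV}-\beta_A)=\iint E_w[\eta(x)\chi_x\tZ]\,dF_W\,dx=\iint E_w[\eta(x)A_x]\,dF_W\,dx, \label{eq:id}
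\end{equation}
and the integrals converge absolutely.

\emph{Step 2: the bound.} Fix $(x,w)$ and suppress these arguments. Write $\overline A=E_wA$ and $\widehat Z=Z-E_wZ$. By \eqref{eq:id}, part (i) follows from $|E_w[\eta A]|\le\kappa r_j$.

Under E1, for every $\lambda$,
\[
E_w[\eta A]=E_w[(\eta-\ell)(A-\overline A-\lambda\widehat Z)].
\]
H\"older's inequality gives the claim.

Under E2, the quantile function $q$ of $\eta$ given $(Z,W=w)$ does not depend on $Z$. The event $\{X\ge x\}$ has conditional probability $p$, so
\[
\int_0^pq(u)\,du\le E[\eta\ind_{X\ge x}|Z,W=w]\le\int_{1-p}^1q(u)\,du.
\]
Use the upper inequality where $\tZ>0$ and the lower one where $\tZ<0$. Since $\int q=0$ and $\int K_2=\overline A$,
\[
E_w[\eta A]\le\int_0^1qK_2\,du=\int_0^1(q-\ell)(K_2-\overline A)\,du\le\kappa r_2.
\]
The same argument applies to $-\eta$.

Under E3, the random set $\mathcal U=\{z:X(z)\ge x\}$ is an upper set, and $(\eta,\mathcal U)$ is independent of $Z$. Thus $E_w[\eta A]=E_w[\eta\,k(\mathcal U)]$, where $k(B)=E_w[\tZ\ind_{Z\in B}]$ for a fixed set $B$. Let $Q$ be the conditional quantile function of $Z$, and let $N$ be the length of the upper interval $\{t\in(0,1):Q(t)\in\mathcal U\}$. Then $k(\mathcal U)$ is a fixed function of $N$. Moreover, $\Pr(N>1-t|W=w)=p(x|Q(t),w)$ for a.e.\ $t$, so $p$ determines the distribution of $k(\mathcal U)$.

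For a uniform variable $V$, the upper set $\{z:p(x|z,w)>V\}$ has the same inclusion probabilities as $\mathcal U$, and its value of $k$ is $K_3(V)$. Hence $k(\mathcal U)$ is distributed as $K_3(V)$, and
\[
|E_w[\eta A]|=|E_w[(\eta-\ell)(k(\mathcal U)-\overline A)]|\le\kappa r_3.
\]

\emph{Step 3: extremal heterogeneity.} Take the observed distribution as given. Let $1-V$ be the rank of $X$ given $(Z,W)$, with ties broken by independent randomization. Then $V$ is uniform and independent of $(Z,W)$, and for each $x$ the events $\{X\ge x\}$ and $\{V<p(x|Z,W)\}$ agree almost surely.

Set $V_3=V$. Set $V_2=1-V$ if $\tZ>0$ and $V_2=V$ otherwise. Each $V_j$ is uniform and independent of $(Z,W)$, and
\[
E[A_x|V_j,W]=K_j(V_j|x,W),\qquad j=2,3.
\]
For $j=3$, let $X(z)$ be the $(1-V)$-quantile of $X$ given $(Z=z,W)$. This process is nondecreasing by stochastic monotonicity, and $X=X(Z)$.

For $j=2,3$, put $G=K_j(V_j|x,w)-\overline A$. For $j=1$, put $G=A-\overline A-\lambda^*\widehat Z$, where $\lambda^*$ is the smallest minimizer in the definition of $r_1$, or zero if $\widehat Z=0$ almost surely. The objective is convex and coercive in $\lambda$ and measurable in $(x,w)$, so $\lambda^*$ is measurable. In all cases $\|G\|_{s^*,w}=r_j$. Define
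\[
\zeta=\sgn(G)\,(|G|/r_j)^{s^*-1},
\]
read as $\sgn(G)$ if $s^*=1$ and as zero if $r_j=0$. Then $\|\zeta\|_{s,w}\le1$ and $E_w[\zeta G]=r_j$.

For $j=1$ and $s^*>1$, the first-order condition for $\lambda^*$ gives $E_w[\zeta\widehat Z]=0$. For $j=1$ and $s^*=1$, it gives $|E_w[\sgn(G)\widehat Z]|\le E_w[|\widehat Z|\ind_{G=0}]$. In that case, subtract $\alpha\sgn(\widehat Z)\ind_{G=0}$ from $\zeta$, where $\alpha\in[-1,1]$ is the ratio of $E_w[\sgn(G)\widehat Z]$ to $E_w[|\widehat Z|\ind_{G=0}]$, with $0/0=0$. This yields $E_w[\zeta\widehat Z]=0$ and preserves the other two properties.

For $t\in[-1,1]$, let $\eta=t\kappa(\zeta-E_w\zeta)$. This process is jointly measurable, has conditional mean zero, and satisfies Assumption \ref{as:H} with $\ell=-t\kappa E_w\zeta$. It satisfies E1 when $j=1$. When $j=2,3$, it is a function of $(V_j,W)$, as is $X(\cdot)$ when $j=3$, so it satisfies E$j$. In every case,
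\begin{equation}
E_w[\eta(x)A_x]=t\,\kappa(x,w)\,r_j(x,w). \label{eq:att}
\end{equation}

\emph{Step 4: fitting the data.} Let $\overline\kappa=\sup\kappa$. If $s=\infty$, then $\int|\eta\chi_x|\,dx\le2\overline\kappa|X-x_0|$. If $I$ is bounded, then $E(\int|\eta|\,dx)^2\le|I|^2\overline\kappa^2$. In either case $\int|\eta\chi_x|\,dx$ has a finite second moment. Put $S(x)=\int_{x_0}^x\eta(u)\,du$ and define
\begin{equation}
Y(x)=Y+b_0(x-X)+S(x)-S(X),\qquad b_0=\frac{E[(Y-S(X))\tZ]}{\sxz}. \label{eq:constr}
\end{equation}
Then $Y(X)=Y$ and $E[Y(x_0)\tZ]=0$. Assumption \ref{as:N} holds with $g(x,w)=E_wY(x_0)+b_0(x-x_0)$ and $U=Y(x_0)-g(x_0,W)$, so $\tau$ is constant.

By \eqref{eq:id} and \eqref{eq:att}, $R_j$ is finite and $\beta_{IV}-\beta_A=t\sgn(\sxz)R_j$. Varying $t$ over $[-1,1]$ gives the whole interval.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decomp}}

\begin{proof}
Part (i) follows from Theorem \ref{thm:main}, since $\beta_{IV}$ and $\beta_{CT}$ are identified.

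For part (ii), whether $r_j(x,w)$ vanishes does not depend on $s$. If $r_j=0$ a.e., apply Theorem \ref{thm:main}(i) with $s=2$ and $\kappa$ equal to the conditional standard deviation of $\eta$. This gives $\beta_A=\beta_{IV}$. Otherwise, apply Theorem \ref{thm:main}(ii) with $s=\infty$ and constant $\kappa$. The radius is a positive multiple of $\kappa$, so the intervals exhaust $\R$.

It remains to translate the condition $r_j=0$. For $j=1$ this is immediate. For $j=2$, $K_2$ is the sum of the two nondecreasing functions $E_w[\tZ^+\ind_{p>1-u}]$ and $-E_w[\tZ^-\ind_{p>u}]$. It is a.e.\ constant if and only if both are, which means that $E_w[|\tZ|\ind_{0<p<1}]=0$. For $j=3$, $K_3$ is the right-continuous tail function of the signed measure $B\mapsto E_w[\tZ\ind_{p\in B}]$. It is a.e.\ constant on $(0,1)$ if and only if that measure vanishes there.

For part (iii), an added restriction cannot enlarge an identified set. In \eqref{eq:constr}, replace $b_0$ with
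\[
b_0(W)=\Cov(Y-S(X),Z|W)/\Cov(X,Z|W),
\]
which is bounded. Since $\Cov(S(x),Z|W)=0$, the new model satisfies $\Cov(Y(x),Z|W)=0$ for all $x$. With Assumption \ref{as:L}(i), it also satisfies Assumption \ref{as:IV}(i). Equations \eqref{eq:id} and \eqref{eq:att} are unchanged, so the same values are attained.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ot}}

I use two standard results.
\begin{description}
\item[Kantorovich duality] \citep[Theorems 4.1 and 5.10(i)]{villani}. Let $c:\R^2\times\R^2\to[-\infty,\infty)$ be upper semicontinuous and bounded above. The maximum of $\int c$ over couplings of $P$ and $P'$ is attained. It equals the infimum of $\int f\,dP+\int f'\,dP'$ over bounded continuous functions with $f(e)+f'(e')\ge c(e,e')$.
\item[Measurable selection] \citep[Propositions 7.47 and 7.50]{bs}. Let a Borel function be maximized over the sections of a Borel subset of a product of Polish spaces. If the maximum is attained on each nonempty section, the value is universally measurable and there is a universally measurable maximizer.
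\end{description}

Fix $w$ until the last step. Let $M$ bound $|a|$ and $|b|$, and let $\overline v=\sup_x|v(x)|$. Let $\Gamma$ be the set of Lipschitz functions $\gamma:\R\to\R$ with $a\le\gamma'\le b$ a.e. It is closed under locally uniform convergence. The functional $\Psi(\gamma)=\int\gamma'v\,dx$ is bounded and continuous on $\Gamma$, as one sees by approximating $v$ in $L^1$ by step functions.

The quantity $c(e,e')$ is the maximum of $\int_x^{x'}\gamma'v$ over the paths $\gamma\in\Gamma$ through $e$ and $e'$. By the Arzel\`a--Ascoli theorem, this maximum is attained when finite and $c$ is upper semicontinuous. Also, $c\le M\int|v|$, $c(e,e)=0$, and $c$ is invariant to a common vertical shift of its arguments. Joining paths gives $c(e,e'')\ge c(e,e')+c(e',e'')$.

\begin{lem}\label{lem:dual}
For distributions $P$ and $P'$ on $\R^2$ with finite first moments, $C(P,P')$ is the maximum of $\int c$ over their couplings.
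\end{lem}

\begin{proof}
I first show that a Lipschitz function $\varphi$ belongs to $\Phi$ if and only if
\begin{equation}
\varphi(e')-\varphi(e)\ge c(e,e')\quad\text{for all }e,e'. \label{eq:glob}
\end{equation}
Condition \eqref{eq:HJ} says that $\partial_x\varphi+u\,\partial_y\varphi\ge uv(x)$ for $u=a(x)$ and $u=b(x)$, and hence for all $u$ between them.

Suppose that \eqref{eq:HJ} holds, and mollify $\varphi$ in $y$ only. By Rademacher's and Fubini's theorems and dominated convergence, for a.e.\ $x$ the mollified function is differentiable at $(x,y)$ for every $y$. It satisfies the same linear inequalities there, because their coefficients do not depend on $y$. Integrating along any $\gamma\in\Gamma$ and removing the mollification gives \eqref{eq:glob}.

Conversely, apply \eqref{eq:glob} along the paths $x\mapsto y+\int_0^xa$ and differentiate. This is possible at a.e.\ point because the shear $(x,y)\mapsto(x,y+\int_0^xa)$ preserves Lebesgue measure. Doing the same for $b$ gives \eqref{eq:HJ}.

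By \eqref{eq:glob}, $C(P,P')$ is at least the value of any coupling. For the reverse inequality, take a pair $(f,f')$ that is admissible in the Kantorovich dual. Replacing $f$ by $\sup_{\hat e}\{f(\hat e)-L|e-\hat e|\}$ preserves admissibility and changes its integral arbitrarily little for large $L$. So assume that $f$ is $L$-Lipschitz, and define
\[
\varphi(e')=\sup_e\{c(e,e')-f(e)\}.
\]
Then $-f\le\varphi\le f'$, and \eqref{eq:glob} follows from the joining inequality. Shift invariance shows that $\varphi$ is $L$-Lipschitz in $y$.

Let $\epsilon>0$. Following the slope $a$ from $(x,y)$ gives
\[
\varphi(x+\epsilon,y)\ge\varphi(x,y)-M(\overline v+L)\epsilon.
\]
Next consider a path from some point $e$ to $(x+\epsilon,y)$. If it starts at or before $x$, it passes through a point $(x,y^*)$ with $|y^*-y|\le M\epsilon$, and I truncate it there. Otherwise $e$ is within $(1+M)\epsilon$ of $(x,y)$, and I use $-f(x,y)\le\varphi(x,y)$. The two cases give
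\[
\varphi(x+\epsilon,y)\le\varphi(x,y)+\{M\overline v+L(1+M)\}\epsilon.
\]
Thus $\varphi$ is Lipschitz and belongs to $\Phi$. Since $\int\varphi\,dP'-\int\varphi\,dP\le\int f\,dP+\int f'\,dP'$, duality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ot}]
Part (ii) is Lemma \ref{lem:dual}.

\emph{Step 1: models as distributions of paths.} Let $\mathcal M$ be the closed set of nondecreasing functions in $L^1(0,1)$, identified with their left-continuous versions. Let $\mathcal A_w$ be the set of distributions of $(\gamma,\xi)\in\Gamma\times\mathcal M$ with the following property: for an independent uniform $T$, the vector $(\xi(T),\gamma(\xi(T)),T)$ has the distribution of $(X,Y,T)$ given $W=w$.

A model satisfying Assumptions \ref{as:F} and \ref{as:B} yields an element of $\mathcal A_w$, through $\gamma=Y(\cdot)$ and $\xi=X(Q(\cdot|w))$. Conversely, take an element of $\mathcal A_w$. Consider an open interval of ranks that corresponds to an atom of $Z$. The observed distribution of $X$ does not vary with $T$ on it, so $E\xi(t)$ is constant there. Being nondecreasing, $\xi$ is almost surely constant there as well. With $F$ the conditional distribution function of $Z$, set
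\[
Z=Q(T|w),\qquad X(z)=\xi\big(\{F(z-)+F(z)\}/2\big),\qquad Y(\cdot)=\gamma.
\]
Then $X(Z)=\xi(T)$ almost surely. This defines a conditional model that satisfies both assumptions and generates the data.

\emph{Step 2: a fixed partition.} Given $\mathcal J=(J_1,\dots,J_n)$, maximize $E\Psi(\gamma)$ over the distributions of $(\gamma,\xi_1\le\dots\le\xi_n)$ such that $\gamma\in\Gamma$ and $e_k=(\xi_k,\gamma(\xi_k))$ has distribution $P_{J_k}$. Call the value $V_{\mathcal J}$, with $V_{\mathcal J}=-\infty$ if there is no such distribution. Splitting the line at the points $\xi_k$ gives
\begin{equation}
\Psi(\gamma)\le\int\psi(x,v(x))\big[\ind_{x\le\xi_1}+\ind_{x>\xi_n}\big]dx+\sum_{k=1}^{n-1}c(e_k,e_{k+1}). \label{eq:split}
\end{equation}
By Lemma \ref{lem:dual}, $V_{\mathcal J}$ is at most the expression in braces in \eqref{eq:upper}.

If that expression is finite, join optimal couplings of adjacent distributions into a Markov chain $(e_1,\dots,e_n)$. Almost surely every $c(e_k,e_{k+1})$ is finite. Use an optimal path between adjacent points and a slope that attains $\psi(x,v(x))$ outside $[\xi_1,\xi_n]$, choosing the path by measurable selection. This gives equality in \eqref{eq:split}. Hence $V_{\mathcal J}$ equals the expression in braces and is attained when finite. In particular, $\overline\theta_w(v)=\inf_{\mathcal J}V_{\mathcal J}$.

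\emph{Step 3: passing to the limit.} Given an element of $\mathcal A_w$, draw $T_k$ uniformly from $J_k$, independently of $(\gamma,\xi)$, and put $\xi_k=\xi(T_k)$. The result is feasible in Step 2. Hence $E\Psi(\gamma)\le\overline\theta_w(v)$ on $\mathcal A_w$.

Now suppose that $\overline\theta_w(v)>-\infty$. For the partition into $n$ equal intervals, take an optimizer from Step 2, and let $\xi$ be the step function that equals $\xi_k$ on $J_k$. Call the resulting distribution of $(\gamma,\xi)$ $\Pi_n$. Under $\Pi_n$,
\[
E\|\xi\|_{L^2}^2=E_wX^2,\qquad E|\gamma(0)|\le E_w|Y|+M\,E_w|X|.
\]
Subsets of $\Gamma$ with bounded $\gamma(0)$ are relatively compact by the Arzel\`a--Ascoli theorem. Subsets of $\mathcal M$ that are bounded in $L^2$ are relatively compact in $L^1$, by Helly's theorem and uniform integrability. So $(\Pi_n)$ is tight, and a subsequence converges weakly to some $\Pi$.

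Under $\Pi_n$, the vector $(\xi(T),\gamma(\xi(T)),T)$ is distributed as $(X,Y,T_n)$, where $T_n$ is redrawn uniformly from the cell that contains $T$. Thus $|T_n-T|\le1/n$. For bounded continuous $f$, the map
\[
(\gamma,\xi)\mapsto\int_0^1f(\xi(t),\gamma(\xi(t)),t)\,dt
\]
is bounded and continuous. It follows that $\Pi\in\mathcal A_w$. Continuity of $\Psi$ gives $E_\Pi\Psi\ge\overline\theta_w(v)$. Therefore $\mathcal A_w$ is nonempty if and only if $\overline\theta_w(v)>-\infty$, and in that case
\[
\max_{\Pi\in\mathcal A_w}E_\Pi\Psi=\overline\theta_w(v).
\]

If $Z$ has finite support and the cells correspond to its values, $T$ is independent of $(X,Y)$ within each cell. When $V_{\mathcal J}$ is finite, the step-function model then already belongs to $\mathcal A_w$, so $V_{\mathcal J}\le\overline\theta_w(v)$. This proves part (iii).

\emph{Step 4: covariates.} Regard each $\Pi$ as a distribution on the Polish space $C(\R)\times\mathcal M$. The set $\{(w,\Pi):\Pi\in\mathcal A_w\}$ is Borel. Indeed, membership in $\Gamma$ is given by the inequalities $\int_x^{x'}a\le\gamma(x')-\gamma(x)\le\int_x^{x'}b$ for rational $x<x'$, and the distributional constraint is given by countably many test functions. The objective is Borel as well.

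Measurable selection therefore combines the conditional optimizers into one model. Its value is $\int\overline\theta_w(v)\,dF_W$, which is finite because $|\overline\theta_w(v)|\le M\int|v(x,w)|\,dx$. No model has a larger value, by Steps 1 and 3. Replacing $v$ with $-v$ gives the lower endpoint. Mixtures of the two extremal models attain every value between the endpoints.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

\begin{proof}
(i) Assumptions \ref{as:F} and \ref{as:L}(i) imply Assumption \ref{as:IV}(i) and E3, so Theorem \ref{thm:main}(i) applies. For equality, take $\eta$ and $X(\cdot)$ from Step 3 of its proof with $j=3$ and $t=1$. Their construction does not involve $Y$. Set $Y(x)=\int_{x_0}^x\eta$. Both processes are functions of $(V,W)$, so Assumption \ref{as:F} holds. Equations \eqref{eq:id} and \eqref{eq:att} give $|\beta_{IV}-\beta_A|=R_3$.

(ii) In any admissible model, $|\ell|\le\kappa$ a.e., because $\eta$ has conditional mean zero. Let $h(x,w)=g(x,w)+\int_{x_0}^x\ell(t,w)\,dt$, which has the required moments. The process $Y(x)-h(x,W)$ satisfies Assumption \ref{as:F}, and its slope $\eta-\ell$ lies in $[-\kappa,\kappa]$. By Assumption \ref{as:L}(i), its value of $\beta_A$ is the original value minus $E[h(X,W)\tZ]/\sxz$.

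Conversely, take a model for $Y-h(X,W)$ with slope $u(x)\in[-\kappa,\kappa]$, and add $h(x,W)$ to its potential outcomes. The result generates the data and satisfies Assumptions \ref{as:N}, \ref{as:H}, and \ref{as:F}, with $\eta=u-E(u|W)$ and $\ell=-E(u|W)$. Its value of $\beta_A$ is shifted by the same constant.

(iii) I reduce from \textsc{Partition}, which is NP-complete \citep{karp}. Given positive integers $n_1,\dots,n_m$ with sum $N$, this problem asks whether there are signs $\epsilon_i\in\{-1,1\}$ with $\sum_in_i\epsilon_i=0$. Fix an integer $B>\kappa m$, and let $Z$ equal 0 or 1 with equal probability. Given $Z=0$, let $Y=0$ and let $X=i$ with probability $n_i/N$. Given $Z=1$, let $X=m+1$ and let $Y=\pm B$ with equal probability.

In any admissible model, $Y(X(0))=0$, and $Y(m+1)=\pm B$ with equal probability. On the event $X(0)=i$, Assumption \ref{as:H} places $Y(m+1)=Y(m+1)-Y(i)$ within $\kappa m<B$ of a nonrandom number. Its sign is therefore a function $\epsilon_i$ of $i$, and $\sum_in_i\epsilon_i=0$.

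Conversely, suppose that such signs exist. Set $g(i)=-B\epsilon_i$ and $g(m+1)=0$, and extend $g$ to a Lipschitz function. Draw $X(0)$ independently of $Z$ with the probabilities $n_i/N$. Set $X(1)=m+1$, $U=B\epsilon_{X(0)}$, and $\eta=0$. This model is admissible and generates the data. The identified set is thus nonempty if and only if a partition exists.
\end{proof}

\end{document}
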